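\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\h}{\mathcal H}
\newcommand{\kg}{{\mathcal K_G}}
\newcommand{\hatkg}{{\widehat{\mathcal K}_G}}
\newcommand{\GA}{G\text{-}\mathbb A^\nu}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Ot}{\mathcal O_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sSet}{sSet}
\DeclareMathOperator*{\colim}{colim}

\title{A short construction of the model structure\\ for equivariant $KK$-theory}
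\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta and Joachim showed that Kasparov's equivariant $KK$-theory is represented by a stable simplicial model structure on a category of locally multiplicatively convex $G$-$C^*$-algebras. We give a simpler proof of their theorem. A retract argument shows that the tensor product of any object with a $KK^G$-equivalence is a weak equivalence. Applied to the map from the Cuntz algebra $\Ot$ to zero, this makes the small object argument work, with no need for the seminorm extension property. Applied to Bott periodicity, it gives stability.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the realization of equivariant $KK$-theory by a model category whose objects are topological $*$-algebras. Such a model category was constructed by Datta and Joachim \cite{DJ}, and our aim is to obtain their result by a more direct route.

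\textit{We fix a second countable locally compact group $G$ and an infinite cardinal $\nu$.} Let $\kg$ be the $G$-$C^*$-algebra of compact operators on $\h:=L^2G\otimes l^2\N$. For a $G$-$C^*$-algebra $A$, put
\[
qA:=\ker(A*A\xrightarrow{(\id,\id)}A),\qquad \fq A:=q(A\otimes\kg)\otimes\kg .
\]
As in \cite{DJ}, the starting point is Meyer's equivariant version of the Cuntz picture. Brackets denote homotopy classes of equivariant $*$-homomorphisms.

\begin{thm}[{\cite[Theorem 5.5]{Mey}}]\label{thm:meyer}
For separable $G$-$C^*$-algebras $A$ and $B$ there is a bijection
\[
KK^G(A,B)\cong[\fq A,B\otimes\kg],
\]
natural for equivariant $*$-homomorphisms in both variables.
\end{thm}

Let $\GA$ be the category of $\nu$-complete locally multiplicatively convex $G$-$C^*$-algebras (Definition~\ref{def:cat}). It is enriched in Kan complexes, so for a separable $G$-$C^*$-algebra $A$ and any $B\in\GA$ one can define
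\[
KK^G(A,B)_\bullet:=\Hom(\fq A,B\otimes\kg)_\bullet .
\]
We prove the following theorem. In \cite{DJ} it is assumed that $\nu\geq 2^{2^{\aleph_0}}$; we do not need this bound.

\begin{thm}[{\cite[Theorem 1.2]{DJ}}]\label{thm:main}
The category $\GA$ carries a simplicial model structure, with weak equivalences $w$, for which the following hold.
\begin{enumerate}
\item There is an equivalence of anima
\[
\Map_{\GA[w^{-1}]}(A,B)\simeq KK^G(A,B)_\bullet,
\]
natural in the separable $G$-$C^*$-algebra $A$ and in $B\in\GA$. If $B$ is also a separable $G$-$C^*$-algebra, it induces a natural isomorphism $\Ho(A,B)\cong KK^G_0(A,B)$.
\item Among morphisms $A\to A'$ of separable $G$-$C^*$-algebras, the weak equivalences are exactly the $KK^G$-equivalences. The fibrations are exactly those for which
\[
\Hom(\fq D,A\otimes\kg)_\bullet\to\Hom(\fq D,A'\otimes\kg)_\bullet
\]
is a Kan fibration for every separable $G$-$C^*$-algebra $D$.
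\item It is cofibrantly generated.
\item All objects are fibrant.
\item It is stable, and the equivalence in Point 1 lifts to one of commutative groups in anima.
\end{enumerate}
\end{thm}

We first recall the earlier work. Homotopy theories for $KK$ on $C^*$-algebras themselves are available as a category of fibrant objects \cite{Uuy} and as $\infty$-categorical localizations \cite{BEL,BD}. The approach through $\nu$-complete algebras is due to Joachim and Johnson \cite{JJ} for the trivial group. They transfer a model structure from spaces, using a left adjoint to stabilization which goes back to Phillips (see the introduction of \cite{JJ}). Datta and Joachim corrected that construction, made it equivariant and simplicial, and proved stability. We keep their category, their enrichment, their use of the adjoint functor theorem, and the overall plan of a transfer.

The main obstacle in \cite{JJ} and \cite{DJ} is the small object argument. Both papers handle it through the \emph{seminorm extension property}. In \cite{DJ} this property is verified for the generating cofibrations by means of universal cone algebras and an Eilenberg swindle on bounded operators. It is then carried through pushouts by an embedding theorem for amalgamated free products, and through transfinite composites by extending seminorms inductively.

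We replace all of this by one observation. Every object $X$ embeds into $X\otimes\Ot$, and $X\otimes\Ot\to0$ is an acyclic fibration. So this embedding extends along any cofibration $X\to Y$, which forces $X\to Y$ to be an embedding. Lifting against an acyclic object already occurs in \cite[Section 8]{DJ}, for the generating cofibrations. The gain from $X\otimes\Ot$ is that it treats all cofibrations at once, so that no pushout has to be analyzed.

That $X\otimes\Ot$ is acyclic is a case of Proposition~\ref{prop:key}, which says that $X\otimes-$ turns $KK^G$-equivalences into weak equivalences. For the maximal tensor product this statement appears in \cite[Section 6.3]{DJ}, where it serves to deduce stability from Bott periodicity, as it does here. We rearrange that proof into a retract argument, which needs neither the explicit construction of a homotopy equivalence $\fq A\to\fq^2A$ nor a formula for the Kasparov product. Finally, we identify cofibrant replacements by the two-out-of-six property, in place of the Bousfield localizations of \cite[Sections 3 and 5]{DJ}. No result of \cite{DJ} or \cite{JJ} is used. From $KK$-theory we need only Theorem~\ref{thm:meyer} and the classical facts about separable algebras listed in Section~\ref{sec:classical}.

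The article is organized as follows. Sections 2 and 3 set up the category, its tensor products and its simplicial structure. Section 4 produces the weak equivalences that we need. Section 5 proves smallness, and Section 6 completes the proof of Theorem~\ref{thm:main}.

\section{Equivariant $\nu$-complete algebras}

In this section we describe the objects of $\GA$ as subalgebras of products of $C^*$-algebras, and read off the properties of tensor products from this description.

\subsection{The category $\GA$}

\begin{defi}\label{def:cat}
A \emph{$\nu$-sequence} is a net indexed by an ordinal $\leq\nu$. An object of $\GA$ is a complex $*$-algebra $B$ with an action of $G$ by $*$-automorphisms and a Hausdorff topology defined by $G$-invariant $C^*$-seminorms, such that all orbit maps $G\to B$ are continuous and all Cauchy $\nu$-sequences converge. The morphisms are the continuous equivariant $*$-homomorphisms.
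\end{defi}

No units are required, so $0$ is a zero object. An \emph{embedding} is a morphism which is a homeomorphism onto its image.

Call a subset of a Hausdorff space \emph{$\nu$-closed} if it contains the limits of all its convergent $\nu$-sequences. In a metric space this just means closed. Intersections and continuous preimages of $\nu$-closed sets are $\nu$-closed. Hence every subset $S$ has a $\nu$-closure $\overline S^\nu$, and for continuous $f$,
\begin{equation}\label{eq:closure}
f(S)\subseteq T\quad\Longrightarrow\quad f(\overline S^\nu)\subseteq\overline T^\nu .
\end{equation}
Applying this to the algebraic operations, one variable at a time, we see that the $\nu$-closure of an invariant $*$-subalgebra is an invariant $*$-subalgebra.

Products always mean cartesian products with the product topology. A product $\prod_iB_i$ of $G$-$C^*$-algebras is complete, so its $\nu$-closed invariant $*$-subalgebras belong to $\GA$. Every $B\in\GA$ arises in this way: take for $B_i$ the Hausdorff completions of $B$ in its continuous invariant $C^*$-seminorms. We call any such inclusion $B\subseteq\prod_iB_i$ a \emph{presentation} of $B$.

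\begin{lem}\label{lem:cat}
The category $\GA$ is complete. For a $G$-$C^*$-algebra $P$, the $C^*$-algebraic free product $P*P$ is also a coproduct in $\GA$.
\end{lem}

\begin{proof}
Products are cartesian products, and equalizers are closed subalgebras. Two morphisms $P\to B\subseteq\prod_iB_i$ induce a unique morphism $P*P\to\prod_iB_i$. It maps the algebraic free product into $B$, and hence all of $P*P$ by \eqref{eq:closure}.
\end{proof}

\subsection{Tensoring with a $C^*$-algebra}

Tensor products of $C^*$-algebras are minimal and carry the diagonal action. The symbol $\odot$ denotes the algebraic tensor product.

\begin{defi}
For a presentation $B\subseteq\prod_iB_i$ and a $G$-$C^*$-algebra $E$, let $B\otimes E\in\GA$ be the $\nu$-closure of $B\odot E$ in $\prod_i(B_i\otimes E)$.
\end{defi}

This is functorial in both variables. Indeed, let $f:B\to B'\subseteq\prod_jB'_j$ and $u:E\to E'$ be morphisms. By continuity, each coordinate $B\to B'_j$ factors through the closure $B_S$ of the image of $B$ in a finite subproduct $\prod_{i\in S}B_i$. Minimal tensor products preserve inclusions, so $B\otimes E$ projects into $B_S\otimes E$, which maps to $B'_j\otimes E'$. Thus $f\odot u$ extends uniquely to a morphism $B\otimes E\to\prod_j(B'_j\otimes E')$, and this lands in $B'\otimes E'$ by \eqref{eq:closure}.

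Taking identities for $f$ and $u$ shows that $B\otimes E$ does not depend on the presentation. For nuclear $E$, and so for the algebra $\kg$ in Theorem~\ref{thm:main}, it is the tensor product of \cite{DJ}.

\begin{lem}\label{lem:tensor}
Let $B\subseteq\prod_iB_i$ be a presentation, and let $E,F$ be $G$-$C^*$-algebras.
\begin{enumerate}
\item There is a natural isomorphism $(B\otimes E)\otimes F\cong B\otimes(E\otimes F)$.
\item For a compact metric space $X$, we have $B\otimes\C(X)\cong\C(X,B)$, with the topology of uniform convergence.
\item Fix an orthonormal basis of $\h$. Then $B\otimes\kg$ consists of those elements of $\prod_i(B_i\otimes\kg)$ whose matrix entries all lie in $B$. The functor $-\otimes\kg$ preserves limits.
\item If $r:E\to F$ is a morphism with kernel $N$, and a morphism $\sigma:F\to E$ satisfies $r\sigma=\id$, then $B\otimes N\to B\otimes E$ is an embedding onto $\ker(1\otimes r)$.
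\end{enumerate}
\end{lem}

\begin{proof}
1. By \eqref{eq:closure}, both sides are the $\nu$-closure of $B\odot E\odot F$ in $\prod_i(B_i\otimes E\otimes F)$.

2. The subalgebra $\C(X,B)$ of $\prod_i\C(X,B_i)$ contains $B\odot\C(X)$, and it is $\nu$-closed because evaluations are continuous. For each $n$, choose a finite partition of unity $(h_{n,k})_k$ with supports of diameter less than $1/n$, and points $x_{n,k}$ in these supports. Any $f\in\C(X,B)$ is the limit of the sequence $\sum_kf(x_{n,k})\otimes h_{n,k}$, since each coordinate of $f$ is uniformly continuous.

3. The elements with entries in $B$ form a $\nu$-closed set containing $B\odot\kg$, and each of them is the limit of the sequence of its finite truncations. This proves the first claim. It follows that $-\otimes\kg$ preserves products, since a product of presentations is a presentation. It preserves equalizers, since a closed subalgebra of $B$ is presented in the same product as $B$, and morphisms $f\otimes1$ act entry by entry.

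4. The map is a restriction of the embedding $\prod_i(B_i\otimes N)\to\prod_i(B_i\otimes E)$, and $1\otimes r$ vanishes on its image. The continuous linear map $\id-1\otimes\sigma r$ sends $B\odot E$ into $B\odot N$, hence $B\otimes E$ into $B\otimes N$. It fixes $\ker(1\otimes r)$ pointwise.
\end{proof}

We use Point 1 to regroup and permute $C^*$-algebra factors without further comment.

\section{Mapping complexes and adjoint functors}

We next recall the simplicial enrichment, and obtain all the universal objects that we need from a single representability argument.

For $A,B\in\GA$, let $\Hom(A,B)_\bullet$ be the simplicial set with
\[
\Hom(A,B)_n:=\Hom\bigl(A,\C(|\Delta^n|,B)\bigr).
\]
Composition is pointwise over $|\Delta^n|$. A \emph{homotopy} is a $1$-simplex, and we write $\simeq$ for ``homotopic''. Composition with homotopic morphisms, on either side, gives homotopic maps of mapping complexes. By Points 1 and 2 of Lemma~\ref{lem:tensor}, $-\otimes E$ is a simplicial functor, a morphism $E\to F$ induces a simplicial natural transformation, and $B\otimes-$ preserves homotopies.

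For a simplicial set $L$, put $B^L:=\lim_{\Delta^n\to L}\C(|\Delta^n|,B)$. This is the algebra of continuous functions $|L|\to B$, with uniform convergence on each simplex. The functor $B\mapsto B^L$ preserves limits, and by construction $\Hom(A,B^L)\cong\sSet(L,\Hom(A,B)_\bullet)$. Moreover $(B^L)^M\cong B^{L\times M}$: both consist of the functions on $|L|\times|M|$ which are continuous on each product of two simplices, with uniform convergence on these products. Hence there are natural isomorphisms
\begin{equation}\label{eq:cotensor}
\Hom(A,B^L)_\bullet\cong(\Hom(A,B)_\bullet)^L,\qquad B^L\otimes\kg\cong(B\otimes\kg)^L,
\end{equation}
the second one by Points 1--3 of Lemma~\ref{lem:tensor}. The first is compatible with composition, and exhibits $B^L$ as a cotensor.

A retraction $|\Delta^n|\to|\Lambda^n_k|$ gives a section of $B^{\Delta^n}\to B^{\Lambda^n_k}$. Therefore every $\Hom(A,B)_\bullet$ is a Kan complex.

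\begin{prop}\label{prop:adjoints}
The category $\GA$ is cocomplete. The functors $(-)^L$ and $-\otimes\kg$ have left adjoints $-\cdot L$ and $-\boxtimes\kg$, and there are natural isomorphisms
\[
\Hom(A\cdot L,B)_\bullet\cong(\Hom(A,B)_\bullet)^L,\qquad
\Hom(A\boxtimes\kg,B)_\bullet\cong\Hom(A,B\otimes\kg)_\bullet .
\]
\end{prop}

\begin{proof}
Let $(A_j)$ be a small diagram and $A$ an object. We must represent the functors $T$ which send $B$ to
\[
\lim\nolimits_j\Hom(A_j,B),\qquad\Hom(A,B^L),\qquad\Hom(A,B\otimes\kg).
\]
All three preserve limits. By Freyd's representability theorem \cite[Theorem V.6.3]{Mac}, it suffices to find a set of objects $B'$ such that every $x\in T(B)$ comes from some $T(B')$ along a morphism $B'\to B$.

Let $S\subseteq B$ be the set of elements occurring in $x$. In the three cases these are, respectively, the values of the morphisms $A_j\to B$, the values of the functions $x(a)$, and the entries of the matrices $x(a)$, for $a\in A$. The invariant $*$-subalgebra generated by $S$ has cardinality at most some $\kappa$ which is independent of $B$ and $x$. Let $B'$ be its closure. Then $x$ comes from $T(B')$; in the third case this is Lemma~\ref{lem:tensor}.3. Since $B$ is Hausdorff, $|B'|\leq2^{2^\kappa}$. There is only a set of isomorphism classes of objects of this size, so $T$ is representable.

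Replacing $B$ by $B^{\Delta^n}$ and using \eqref{eq:cotensor} gives the isomorphisms of simplicial sets.
\end{proof}

\section{$KK$-theory with $\nu$-complete coefficients}

This section contains all the $KK$-theory in the proof. For a separable $G$-$C^*$-algebra $D$, we abbreviate
\[
R_D(B):=KK^G(D,B)_\bullet\cong\Hom(\fq D\boxtimes\kg,B)_\bullet .
\]
The functor $R_D$ is simplicial, takes values in Kan complexes, and preserves limits and cotensors.

\begin{defi}\label{def:classes}
A morphism $f$ in $\GA$ is a \emph{weak equivalence} if every $R_D(f)$ is a homotopy equivalence, and a \emph{fibration} if every $R_D(f)$ is a Kan fibration. It is an \emph{acyclic fibration} if it is both. A \emph{cofibration} is a morphism with the left lifting property against all acyclic fibrations.
\end{defi}

Every $B\to0$ is a fibration. The weak equivalences, called left $KK^G$-equivalences in \cite{DJ}, are the morphisms inverted by all the functors $R_D:\GA\to\Ho(\sSet)$. So they include the homotopy equivalences, are closed under homotopy and retracts, and satisfy two-out-of-three. They also satisfy two-out-of-six: if $gf$ and $hg$ are weak equivalences, then so are $f$, $g$ and $h$.

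\subsection{Classical facts}\label{sec:classical}

A \emph{$KK^G$-equivalence} is a morphism of separable $G$-$C^*$-algebras which becomes invertible in Kasparov's category $KK^G$ \cite{Kas}. A $KK$-equivalence between algebras with trivial action is a $KK^G$-equivalence. We need three examples.

\begin{enumerate}
\item[(K1)] For separable $E$, the restriction $\pi_E:qE\to E$ of $(\id,0):E*E\to E$ is a $KK^G$-equivalence; see \cite{Cun87} and \cite[Section 6]{Mey}.
\item[(K2)] (Bott periodicity.) There are $KK$-equivalences
\[
\CC\xleftarrow{\ \pi_\CC\ }q\CC\longrightarrow\C_0(\R^2)\otimes\mathcal K(l^2\N)\longleftarrow\C_0(\R^2).
\]
The middle one represents the Bott element in the picture of \cite{Cun87}, and the last is a corner embedding.
\item[(K3)] The map $\Ot\to0$ is a $KK$-equivalence. Here $\Ot$ is the universal unital $C^*$-algebra on two isometries with $s_1s_1^*+s_2s_2^*=1$.
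\end{enumerate}

We recall Cuntz's argument \cite{Cun81} for (K3). The endomorphism $x\mapsto s_1xs_1^*+s_2xs_2^*$ has class $2[\id]$ in $KK(\Ot,\Ot)$. It sends $s_k$ to $vs_k$, where $v=\sum_{i,j}s_is_js_i^*s_j^*$ is a self-adjoint unitary. A path of unitaries $v_t$ from $v$ to $1$ gives a homotopy $s_k\mapsto v_ts_k$ to the identity. So $2[\id]=[\id]$, that is, $[\id]=0$.

\subsection{Absorbing compact operators}

By Fell's absorption principle, $\h\otimes\h'\cong\h$ for every nonzero separable $G$-Hilbert space $\h'$. Put $\hatkg:=\mathcal K(\h\oplus l^2\N)$, and fix morphisms
\[
\delta:\kg\xrightarrow{\ \cong\ }\kg\otimes\kg,\qquad\alpha:\kg\to\hatkg,\qquad\varepsilon:\CC\to\hatkg,
\]
induced by an equivariant unitary $\h\cong\h\otimes\h$, by the inclusion of $\h$, and by a unit vector in $l^2\N$. For $X\in\GA$, write $\delta_X$, $\alpha_X$, $\varepsilon_X$ for $1_X\otimes\delta$, $1_X\otimes\alpha$, $1_X\otimes\varepsilon$.

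\begin{lem}\label{lem:isometries}
The morphisms $1_\kg\otimes\alpha$ and $1_\kg\otimes\varepsilon$ are homotopy equivalences, and
\[
(1_\kg\otimes\alpha)\delta\simeq1_\kg\otimes\varepsilon,\qquad(\alpha\otimes1_\kg)\delta\simeq\varepsilon\otimes1_\kg .
\]
In particular, for $X\in\GA$ there are natural weak equivalences
\begin{equation}\label{eq:zigzag}
X\otimes\kg\xrightarrow{\ \alpha_X\ }X\otimes\hatkg\xleftarrow{\ \varepsilon_X\ }X .
\end{equation}
\end{lem}

\begin{proof}
All morphisms in the first sentence are induced by equivariant isometries between $G$-Hilbert spaces isomorphic to $\h$. So it suffices to show that $\Ad V\simeq\id_\kg$ for every equivariant isometry $V$ of $\h$. We use the Dixmier--Douady homotopy \cite{DD}; compare \cite[Lemma 4.3]{Mey}.

Identify $\h$ with $L^2([0,1],L^2G)$. For $0<t\leq1$, let $S_t$ be the isometry of $\h$ onto $L^2([0,t],L^2G)$ given by rescaling. Then $S_t$ and $S_t^*$ are strongly continuous in $t$, and $S_t^*\to0$ strongly as $t\to0$. Hence
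\[
V_0:=1,\qquad V_t:=S_tVS_t^*+1-S_tS_t^*
\]
is a strongly continuous path of equivariant isometries from $1$ to $V$. The path $V_tkV_t^*$ is norm continuous for $k$ of rank one, and so for all $k\in\kg$. This is the required homotopy.

The maps in \eqref{eq:zigzag} thus become homotopy equivalences after tensoring with $\kg$, so they are weak equivalences.
\end{proof}

\begin{lem}\label{lem:absorb}
For $X,Y\in\GA$, the self-map $f\mapsto\delta_X^{-1}(f\otimes1_\kg)\delta_Y$ of $\Hom(Y\otimes\kg,X\otimes\kg)_\bullet$ is homotopic to the identity.
\end{lem}

\begin{proof}
Lemma~\ref{lem:isometries} gives $\alpha_{Z\otimes\kg}\delta_Z\simeq\varepsilon_{Z\otimes\kg}$ for $Z=X,Y$. Hence, as simplicial maps in the variable $f$,
\begin{align*}
\alpha_{X\otimes\kg}(f\otimes1_\kg)\delta_Y
&=(f\otimes1_\hatkg)\,\alpha_{Y\otimes\kg}\delta_Y
\simeq(f\otimes1_\hatkg)\,\varepsilon_{Y\otimes\kg}\\
&=\varepsilon_{X\otimes\kg}f
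\simeq\alpha_{X\otimes\kg}\delta_Xf .
\end{align*}
Now cancel the homotopy equivalence $\alpha_{X\otimes\kg}$ and the isomorphism $\delta_X$.
\end{proof}

\subsection{Two families of weak equivalences}

For a $G$-$C^*$-algebra $E$, we have the natural morphism
\[
\rho_E:=\delta_E^{-1}(\pi_{E\otimes\kg}\otimes1_\kg):\fq E\to E\otimes\kg .
\]

\begin{prop}\label{prop:key}
For every $B\in\GA$ and every $KK^G$-equivalence $u:E\to F$, the morphism $1_B\otimes u$ is a weak equivalence.
\end{prop}

\begin{proof}
We begin with the well-known fact that $\fq u$ is a homotopy equivalence. By Theorem~\ref{thm:meyer}, it induces a bijection $[\fq F,X\otimes\kg]\to[\fq E,X\otimes\kg]$ for every separable $G$-$C^*$-algebra $X$. Both $\fq E$ and $\fq F$ have the form $X\otimes\kg$, so the Yoneda lemma applies.

Fix a separable $G$-$C^*$-algebra $D$, and write $P:=\fq D=Y\otimes\kg$ with $Y:=q(D\otimes\kg)$. We will construct simplicial maps $s_E$, natural in $E$, such that both rows of the commutative diagram
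\[
\begin{tikzcd}[column sep=large]
R_D(B\otimes E)\arrow[r,"s_E"]\arrow[d,"R_D(1\otimes u)"']&
{\Hom(P,B\otimes\fq E)_\bullet}\arrow[r,"(1\otimes\rho_E)_*"]\arrow[d,"(1\otimes\fq u)_*"]&
R_D(B\otimes E)\arrow[d,"R_D(1\otimes u)"]\\
R_D(B\otimes F)\arrow[r,"s_F"]&
{\Hom(P,B\otimes\fq F)_\bullet}\arrow[r,"(1\otimes\rho_F)_*"]&
R_D(B\otimes F)
\end{tikzcd}
\]
are homotopic to the identity. Then $R_D(1\otimes u)$ is a retract of an isomorphism in $\Ho(\sSet)$, and we are done.

By (K1) and Theorem~\ref{thm:meyer}, $\pi_P$ induces a bijection $[P,qP\otimes\kg]\to[P,P\otimes\kg]$. So we may fix a morphism
\[
\varphi:P\to qP\otimes\kg\qquad\text{with}\qquad(\pi_P\otimes1_\kg)\varphi\simeq\delta_Y .
\]
Put $N:=E\otimes\kg$, and let $\iota,\bar\iota:N\to N*N$ be the two inclusions. Given $f:P\to B\otimes N$, the pair $(1\otimes\iota)f$, $(1\otimes\bar\iota)f$ defines $\tilde f:P*P\to B\otimes(N*N)$ by Lemma~\ref{lem:cat}. Checking on the two copies of $P$, we find
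\[
(1\otimes(\id,\id))\tilde f=f\circ(\id,\id),\qquad(1\otimes(\id,0))\tilde f=f\circ(\id,0).
\]
By the first identity and Lemma~\ref{lem:tensor}.4, $\tilde f$ restricts to a morphism $f^\sharp:qP\to B\otimes qN$. By the second, $(1\otimes\pi_N)f^\sharp=f\pi_P$. Define
\[
s_E(f):=(f^\sharp\otimes1_\kg)\varphi:P\to B\otimes qN\otimes\kg=B\otimes\fq E .
\]
This is natural in $E$ and in $B$. Replacing $B$ by $\C(|\Delta^n|,B)$ therefore extends $s_E$ to a simplicial map. As simplicial maps in $f$,
\[
(1\otimes\rho_E)s_E(f)
=\delta_{B\otimes E}^{-1}(f\otimes1_\kg)(\pi_P\otimes1_\kg)\varphi
\simeq\delta_{B\otimes E}^{-1}(f\otimes1_\kg)\delta_Y
\simeq f,
\]
where the last step is Lemma~\ref{lem:absorb}.
\end{proof}

The second family will supply the cofibrant replacements.

\begin{prop}\label{prop:replacement}
For a separable $G$-$C^*$-algebra $A$, the adjoint $\gamma_A:\fq A\boxtimes\kg\to A$ of $\rho_A$ is a weak equivalence, natural in $A$.
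\end{prop}

\begin{proof}
Naturality follows from that of $\rho$. Write $C:=\fq A\boxtimes\kg$ and $\fq A=Y\otimes\kg$. Let $\eta:\fq A\to C\otimes\kg$ be the unit of the adjunction, so that a morphism $f$ out of $C$ is adjoint to $(f\otimes1_\kg)\eta$. Let $j:C\to\fq A$ be adjoint to $\delta_Y:\fq A\to\fq A\otimes\kg$, and consider
\[
C\xrightarrow{\ j\ }\fq A\xrightarrow{\ \eta\ }C\otimes\kg\xrightarrow{\ \gamma_A\otimes1\ }A\otimes\kg .
\]
The composite of the last two maps is $\rho_A$. It is a $KK^G$-equivalence by (K1), and so a weak equivalence by Proposition~\ref{prop:key} with $B=\CC$.

By Lemmas~\ref{lem:absorb} and \ref{lem:isometries}, the adjoint of $\alpha_C\eta j$ satisfies
\[
(\alpha_C\otimes1_\kg)(\eta\otimes1_\kg)\delta_Y
\simeq(\alpha_C\otimes1_\kg)\delta_C\,\eta
\simeq(\varepsilon_C\otimes1_\kg)\eta .
\]
The right-hand side is the adjoint of $\varepsilon_C$. Since the adjunction is an isomorphism of mapping complexes, $\alpha_C\eta j\simeq\varepsilon_C$. So $\eta j$ is a weak equivalence by \eqref{eq:zigzag}.

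By two-out-of-six, $\gamma_A\otimes1$ is a weak equivalence. By \eqref{eq:zigzag} again, so is $\gamma_A$.
\end{proof}

\section{Cofibrations and smallness}

We now prepare the small object argument.

\begin{lem}\label{lem:embedding}
Every cofibration $i:X\to Y$ is an embedding.
\end{lem}

\begin{proof}
The morphism $X\otimes\Ot\to0$ is an acyclic fibration by (K3) and Proposition~\ref{prop:key}. So there is a lift in
\[
\begin{tikzcd}[column sep=large]
X\arrow[r,"x\mapsto x\otimes1"]\arrow[d,"i"']&X\otimes\Ot\arrow[d]\\
Y\arrow[r]\arrow[ur,dashed]&0.
\end{tikzcd}
\]
The top map is an embedding, since in a presentation it is isometric in each coordinate. It factors continuously through $i$, so $i$ is an embedding.
\end{proof}

Following \cite[Section 2.1]{Hov}, a limit ordinal $\lambda$ is \emph{$\kappa$-filtered} if all its subsets of cardinality at most $\kappa$ are bounded. An object $A$ is \emph{small} relative to a class of morphisms if there is a cardinal $\kappa$ with the following property. For every $\kappa$-filtered $\lambda$ and every colimit-preserving diagram $(X_\beta)_{\beta<\lambda}$ whose maps $X_\beta\to X_{\beta+1}$ lie in the class, the map
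\begin{equation}\label{eq:small}
\colim_{\beta<\lambda}\Hom(A,X_\beta)\to\Hom\bigl(A,\colim_{\beta<\lambda}X_\beta\bigr)
\end{equation}
is bijective.

\begin{prop}\label{prop:small}
Every $A\in\GA$ is small relative to the cofibrations.
\end{prop}

\begin{proof}
Take $\kappa:=\max(|A|,\nu)$, and let $X$ be the colimit of a diagram as above. Each $X_\beta\to X$ is a transfinite composite of cofibrations, hence a cofibration. By Lemma~\ref{lem:embedding} we may regard the $X_\beta$ as subspaces of $X$. In particular, \eqref{eq:small} is injective.

Give $U:=\bigcup_\beta X_\beta\subseteq X$ the subspace topology. A Cauchy $\nu$-sequence in $U$ lies in a single $X_\beta$ and converges there, so $U\in\GA$. The inclusions $X_\beta\to U$ induce a morphism $X\to U$ whose composite with $U\subseteq X$ is the identity. Thus $U=X$. Since $|A|\leq\kappa$, any morphism $A\to X$ has image in some $X_\beta$, and it is continuous as a map to this subspace.
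\end{proof}

\section{The model structure representing equivariant $KK$-theory}

It remains to assemble the pieces. For a set $I$ of morphisms, $I\text{-inj}$ is the class of morphisms with the right lifting property against $I$, and $I\text{-cof}$ is the class with the left lifting property against $I\text{-inj}$. We use the following special case of the standard recognition theorem.

\begin{thm}[{\cite[Theorem 2.1.19]{Hov}}]\label{thm:recognition}
In a complete and cocomplete category, let $w$ be a class of morphisms which contains the identities, is closed under retracts and satisfies two-out-of-three. Let $I$ and $J$ be sets of morphisms whose domains are small relative to $I\text{\rm-cof}$. Suppose that
\[
I\text{\rm-inj}=w\cap J\text{\rm-inj}\qquad\text{and}\qquad J\text{\rm-cof}\subseteq w .
\]
Then there is a cofibrantly generated model structure with weak equivalences $w$, generating cofibrations $I$ and generating acyclic cofibrations $J$.
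\end{thm}

\begin{prop}\label{prop:model}
The classes of Definition~\ref{def:classes} form a cofibrantly generated simplicial model structure on $\GA$. All objects are fibrant, and $\fq D\boxtimes\kg$ is cofibrant for every separable $G$-$C^*$-algebra $D$.
\end{prop}

\begin{proof}
Let $D$ range over a set of representatives for the isomorphism classes of separable $G$-$C^*$-algebras. Let $I$ and $J$ consist of the images of the maps $\partial\Delta^n\to\Delta^n$ and $\Lambda^n_k\to\Delta^n$, respectively, under the functors $L\mapsto(\fq D\boxtimes\kg)\cdot L$. These functors are left adjoint to the $R_D$. So $J\text{-inj}$ is the class of fibrations, $I\text{-inj}$ is the class of acyclic fibrations, and $I\text{-cof}$ is the class of cofibrations. Smallness is Proposition~\ref{prop:small}.

Let $p:B\to B'$ be a fibration and $L\subseteq M$ an inclusion of simplicial sets. Then
\begin{equation}\label{eq:sm7}
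B^M\to B^L\times_{(B')^L}(B')^M
\end{equation}
is a fibration, which is acyclic if $p$ or $L\subseteq M$ is. Indeed, $R_D$ preserves limits and cotensors, and the corresponding statement holds in $\sSet$.

We show $J\text{-cof}\subseteq w$ by Quillen's path object argument \cite[II.4]{Qui}. Let $i:X\to Y$ be in $J\text{-cof}$. Lifting against $X\to0$ gives $r:Y\to X$ with $ri=\id$. The constant homotopy $X\to Y^{\Delta^1}$ at $i$ and the map $(ir,\id):Y\to Y\times Y$ form a lifting problem for $i$ against $Y^{\Delta^1}\to Y\times Y$, which is a fibration by \eqref{eq:sm7}. A lift is a homotopy $ir\simeq\id$. So $i$ is a homotopy equivalence, and hence lies in $w$.

Theorem~\ref{thm:recognition} now gives the model structure. It is simplicial by \eqref{eq:cotensor}, Proposition~\ref{prop:adjoints} and \eqref{eq:sm7}. We have already noted that every $B\to0$ is a fibration. The members of $I$ with $n=0$ are the maps $0\to\fq D\boxtimes\kg$.
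\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the model structure of Proposition~\ref{prop:model}, for which Points 3 and 4 hold. Write $\mathcal M:=\GA[w^{-1}]$ for its underlying $\infty$-category.

\emph{Point 1.} In a simplicial model category, the mapping complex from a cofibrant to a fibrant object is naturally equivalent to the mapping anima of the localization; see \cite{DK} or \cite[Theorem 1.3.4.20]{HA}. So Propositions~\ref{prop:replacement}, \ref{prop:model} and \ref{prop:adjoints} give natural equivalences
\[
\Map_{\mathcal M}(A,B)\xrightarrow[\simeq]{\ \gamma_A^*\ }\Map_{\mathcal M}(\fq A\boxtimes\kg,B)
\simeq\Hom(\fq A\boxtimes\kg,B)_\bullet\cong KK^G(A,B)_\bullet .
\]
For a separable $G$-$C^*$-algebra $B$, taking $\pi_0$ and applying Theorem~\ref{thm:meyer} gives a natural bijection $\Ho(A,B)\cong KK^G_0(A,B)$. We check at the end of the proof that it is additive.

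\emph{Point 2.} The description of the fibrations is their definition. A $KK^G$-equivalence is a weak equivalence by Proposition~\ref{prop:key} with $B=\CC$. Conversely, let $A\to A'$ be a weak equivalence of separable $G$-$C^*$-algebras. By Theorem~\ref{thm:meyer}, it induces bijections $KK^G(D,A)\to KK^G(D,A')$ for all separable $D$. So it is invertible in $KK^G$ by the Yoneda lemma.

\emph{Point 5.} As all objects are fibrant, the loop functor $\Omega$ sends $B$ to the kernel of $B^{\Delta^1}\to B\times B$. This is the kernel of an evaluation map $\C(S^1,B)\to B$, which is $B\otimes\C_0(\R)$ by Points 2 and 4 of Lemma~\ref{lem:tensor}. Thus $\Omega^2B\cong B\otimes\C_0(\R^2)$. By Proposition~\ref{prop:key}, tensoring $B$ with (K2) gives a natural zigzag of weak equivalences between $B$ and $\Omega^2B$. Hence $\Omega$ is an equivalence, and the model structure is stable.

In particular, $\mathcal M$ is additive, so its mapping anima are naturally commutative groups. By Point 1, $KK^G(A,B)_\bullet$ inherits such a structure. We claim that this is the \emph{only} commutative monoid structure on $KK^G(A,B)_\bullet$ which is functorial in $B$. It then agrees with the block sum structure used in \cite{DJ}.

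By \cite[Corollary 2.5]{GGN}, a finite product preserving functor from an additive $\infty$-category to an $\infty$-category $\mathcal P$ with finite products lifts to commutative monoids in $\mathcal P$, uniquely up to a contractible choice. Take for $\mathcal P$ the $\infty$-category of anima, and consider any lift of $KK^G(A,-)_\bullet:\GA\to\mathcal P$ to commutative monoids. The forgetful functor is conservative, so the lift inverts $w$ and descends to $\mathcal M$. By Point 1 it is then a lift of the product preserving functor $\Map_{\mathcal M}(A,-)$, and so it is the unique one. This proves the claim, and refines Point 1 to an equivalence of commutative groups. Taking for $\mathcal P$ the presheaves of anima on separable $G$-$C^*$-algebras makes the refinement natural in $A$ as well.

Finally, let $B$ be a separable $G$-$C^*$-algebra, and let $T$ be either $\Ho(A,-)$ or $KK^G_0(A,-)$. Both functors take values in abelian groups and preserve finite products. Both send the two homotopic corner embeddings $B\to M_2(B)$ to the same isomorphism. So in both cases the addition is the composite
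\[
T(B)\times T(B)\cong T(B\times B)\to T(M_2(B))\cong T(B)
\]
induced by the inclusion of the diagonal matrices. The natural bijection $\Ho(A,B)\cong KK^G_0(A,B)$ is therefore additive.
\end{proof}

\end{document}
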